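# Robust toric ideals need not be strongly robust

Claude

*Autonomous unpublished manuscript*

**Abstract.** A toric ideal is *robust* if its universal Gröbner basis is a minimal generating set, and *strongly robust* if its Graver basis is. Boocher et al. asked in 2013 whether these properties are equivalent. We show that they are not. There is a counterexample in codimension three, the smallest possible codimension. Moreover, a robust ideal can have a universal Gröbner basis of polynomial size and logarithmic degree, while its Graver basis has exponential size and linear degree. The same sign principle also shows that every strongly robust toric ideal of codimension $r$ has at least $r$ mixed bouquets. This answers questions of Petrović–Thoma–Vladoiu and Sullivant.

## 1. Introduction

Let $K$ be any field. Let $A$ be an integer matrix with $n$ columns whose lattice $L=\ker_{\mathbb Z}A$ satisfies $L\cap\mathbb N^n=\{0\}$. The toric ideal $I_A\subset K[X_1,\dots,X_n]$ is generated by the binomials $f_u=X^{u^+}-X^{u^-}$ with $u\in L$. Its codimension is $r=\operatorname{rank}L$.

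The universal Gröbner basis $\mathcal U$ is the union of all reduced Gröbner bases of $I_A$. It is contained in the Graver basis $\operatorname{Gr}$ [St, Proposition 4.11]. We identify $u$ with $f_u$ and count binomials up to sign.

Every strongly robust ideal is robust. Boocher, Brown, Duff, Lyman, Murayama, Nesky and Schaefer [B+] asked about the converse.

**Question.** If $\mathcal U$ minimally generates $I_A$, must $\mathcal U=\operatorname{Gr}$?

To my knowledge, all previous results are affirmative. They cover:

- ideals generated by quadrics, through the classification of Boocher and Robeva [BR];
- toric ideals of graphs [B+], with an extension to generalized robust graph ideals by Tatakis [T];
- ideals of codimension two, by Kosta, Thoma and Vladoiu [KTV1];
- certain classes of weighted oriented graphs, by Nanduri and Roy [NR].

Our main results answer the question in the negative.

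**Theorem A.** In $K[p_1,p_2,p_3,q_1,q_2,q_3,t_0,t_1,t_2,t_3]$, consider the nine binomials (up to sign)
$$p_it_jt_k-q_it_0t_i,\qquad p_ip_jt_k^2-q_iq_jt_0^2,\qquad p_iq_jt_j^2-q_ip_jt_i^2,$$
where $\{i,j,k\}=\{1,2,3\}$. They minimally generate a toric ideal of codimension three and form its universal Gröbner basis. The Graver basis has four further elements, one of which is
$$p_1p_2p_3t_1t_2t_3-q_1q_2q_3t_0^3 .$$
Robust toric ideals that are not strongly robust exist in codimension $r$ if and only if $r\ge3$.

**Theorem B.** Let $d\geq 1$ and $r=3(2^d-1)$. There is a homogeneous robust toric ideal of codimension $r$ in $4r-2$ variables, defined by a $0/1$ matrix, such that:

1. $\mathcal U$ has at most $r^4$ elements, all of degree at most $6d-2$;
2. $\operatorname{Gr}$ contains $2^{r-1}$ elements of degree $(5r-3)/2$.

So even for robust ideals, neither the size nor the degree of the Graver basis is bounded by a polynomial in that of the universal Gröbner basis.

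Our starting point is the key idea of Kosta, Thoma and Vladoiu's paper on monomial curves [KTV2, Propositions 4.1 and 5.3]. A semiconformal decomposition must be conformal on every mixed bouquet, while a sign conflict confined to one non-mixed bouquet is always semiconformal in one of the two orders. That paper does not consider the Question. We use the first fact to make the short Graver elements indispensable. We use the second, in three different bouquets, to keep all the other Graver elements out of every reduced Gröbner basis.

The same principle settles a second problem. Petrović, Thoma and Vladoiu [PTV] asked whether every nonzero strongly robust ideal has a mixed bouquet. Sullivant [Su] asked whether it has at least $r$ of them, and proved this for $r=2$. It is also known when the bouquet ideal comes from a monomial curve [KTV2] or, more generally, from a configuration in general position [KTV3]. We remove all such hypotheses.

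**Theorem C.** If $I_A$ is strongly robust of codimension $r$, then the columns of $A$ outside the mixed bouquets are linearly independent. In particular, $A$ has at least $r$ mixed bouquets, and $n\ge 2r$.

No proof below uses computer calculation.

## 2. Preliminaries

A sum of vectors is *conformal* if no two summands have strictly opposite signs in any coordinate. Write $v\sqsubseteq u$ if $v^+\le u^+$ and $v^-\le u^-$, that is, if $u=v+(u-v)$ is conformal. The Graver basis is the finite set of $\sqsubseteq$-minimal nonzero elements of $L$. Every element of $L$ is a conformal sum of Graver elements.

The *fiber* of $u\in L$ is
$$\{a\in\mathbb N^n: Aa=Au^+\}=\{u^+-v:\ v\in L,\ v^+\le u^+\}.$$
The condition $v^+\le u^+$ says that the decomposition $u=v+(u-v)$ is *semiconformal*.

A nonzero $u\in L$ is *indispensable* if $v\in L$ and $v^+\le u^+$ imply $v\in\{0,u\}$. Its fiber then consists of two coprime monomials, so $f_u$ belongs, up to a scalar, to every binomial generating set. Consequently, indispensable elements lie in $\mathcal U$, and $I_A$ is robust if every element of $\mathcal U$ is indispensable.

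We also use the standard fact that *in a strongly robust ideal every Graver element is indispensable*. Indeed, suppose the fiber of $u\in\operatorname{Gr}$ has a third point $a$. Then
$$f_u=(X^{u^+}-X^a)+(X^a-X^{u^-}).$$
Decompose $u^+-a$ and $a-u^-$ conformally into Graver elements. Neither decomposition uses $\pm u$, because distinct points of a fiber are incomparable. So $f_u$ lies in the ideal of the other Graver binomials.

We describe the bouquets of [PTV] geometrically. Let $V=\mathbb RL$. An index $i$ is *free* if the $i$-th coordinate vanishes on $V$. Every other index defines a hyperplane
$$H_i=\{v\in V:v_i=0\}.$$
A non-free *bouquet* is the set of all indices defining one such hyperplane. The coordinates in a bouquet are proportional on $V$. The bouquet is *mixed* if two of them are negative multiples of each other, and *non-mixed* otherwise.

Here is the principle from [KTV2], stated for an arbitrary lattice.

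**Lemma 1.** Let $u=v+w$ with $v,w\in L$.

(a) $v^+\le u^+$ if and only if $w^-\le u^-$.

(b) If $v^+\le u^+$ and $i$ lies in a mixed bouquet, then $v_i$ lies between $0$ and $u_i$.

(c) If all indices with $v_iw_i<0$ lie in one non-mixed bouquet, then $v^+\le u^+$ or $w^+\le u^+$.

*Proof.* Both conditions in (a) say that no index satisfies $v_i>0>w_i$. If $v_iw_i<0$ on a mixed bouquet, then some index of that bouquet has this forbidden pattern. This proves (b). In (c), interchange $v$ and $w$ if necessary so that $v$ is nonpositive on the bouquet. Then the forbidden pattern does not occur. ∎

## 3. A lattice of rank three

For $x\in\mathbb Z^3$ define $\beta(x)=(\beta_0(x),\dots,\beta_3(x))$ by
$$\beta(x)=(-x_1-x_2-x_3,\ \ -x_1+x_2+x_3,\ \ x_1-x_2+x_3,\ \ x_1+x_2-x_3),$$
and put
$$\lambda(x)=(x,-x,\beta(x))\in\mathbb Z^{10}.$$
The lattice $\lambda(\mathbb Z^3)$ has three mixed and four non-mixed bouquets.

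We transfer our terminology to $\mathbb Z^3$ through $\lambda$. Thus a sum in $\mathbb Z^3$ is called conformal if its image is, and $y\sqsubseteq x$ means $\lambda(y)\sqsubseteq\lambda(x)$. We write $y\preceq x$ for the weaker relation $\lambda(y)^+\le\lambda(x)^+$.

A *sign vector* is a nonzero vector with entries in $\{0,\pm1\}$. Its *weight* is the size of its support. A *restriction* of a vector is obtained by setting some of its entries to zero.

**Lemma 2.**

(a) Every $x\in\mathbb Z^3$ is a conformal sum of sign vectors.

(b) If $x$ is a sign vector of weight at most two and $y\preceq x$, then $y\in\{0,x\}$.

(c) If $x$ is any sign vector and $y\sqsubseteq x$, then $y\in\{0,x\}$.

(d) If $x$ is a sign vector with $x_1x_2x_3=1$, then $x_ke_k\preceq x$ for $k=1,2,3$.

*Proof.* The $\beta_j$ are exactly the forms $\pm x_1\pm x_2\pm x_3$ with an odd number of minus signs. Hence signed permutations of the coordinates with an even number of sign changes preserve $\preceq$. All signed permutations preserve $\sqsubseteq$ and conformality. Put $\mathbf 1=(1,1,1)$. We use the following values.

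| $x$ | $\beta(x)$ |
|---|---|
| $e_1$ | $(-1,-1,1,1)$ |
| $e_2$ | $(-1,1,-1,1)$ |
| $e_3$ | $(-1,1,1,-1)$ |
| $e_2+e_3$ | $(-2,2,0,0)$ |
| $e_1+e_3$ | $(-2,0,2,0)$ |
| $e_1+e_2$ | $(-2,0,0,2)$ |
| $\mathbf 1$ | $(-3,1,1,1)$ |

(a) We may assume $x_1\ge x_2\ge x_3\ge0$. If $x_1\ge x_2+x_3$, write
$$x=(x_1-x_2-x_3)e_1+x_2(e_1+e_2)+x_3(e_1+e_3).$$
Otherwise $\beta_1(x),\beta_2(x),\beta_3(x)$ are nonnegative and have a common parity $\varepsilon\in\{0,1\}$. Then
$$x=\varepsilon\mathbf 1+\sum_{k=1}^3\frac{\beta_k(x)-\varepsilon}{2}\,(\mathbf 1-e_k),$$
because the linearly independent forms $\beta_1,\beta_2,\beta_3$ agree on the two sides. The table shows that both sums are conformal.

(b) By Lemma 1(b), $y$ is a restriction of $x$. This settles weight one. In weight two we may assume $x=e_1+e_2$, since the sign of the zero coordinate can be changed freely. Then $\beta_1(x)=\beta_2(x)=0$, whereas $\beta_2(e_1)=\beta_1(e_2)=1$. So $y$ is neither $e_1$ nor $e_2$.

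(c) By (b) and symmetry we may assume $x=\mathbf 1$. If $y\notin\{0,x\}$, one of the complementary restrictions $y$ and $x-y$ is some $e_k$. This gives $e_k\sqsubseteq\mathbf 1$, which is false because $\beta_k(e_k)=-1$ and $\beta_k(\mathbf 1)=1$.

(d) After an even number of sign changes, $x=\mathbf 1$. The table gives $\beta(e_k)\le(0,1,1,1)=\beta(\mathbf 1)^+$, and the inequalities in the other six coordinates are clear. ∎

## 4. Proofs of Theorems A and B

We glue copies of this lattice along a tree. The construction resembles the trees of odd cycles that Tatakis and Thoma use to separate toric bases of graphs [TT1, TT2]. By [B+], graph ideals themselves cannot give a counterexample.

Let $\Gamma$ be a finite tree whose vertices all have degree one or three. Call the vertices of degree three *nodes*, and suppose there are $m\ge1$ of them. The edge set $E$ has $r=2m+1$ elements. Order the three edges at each node $\nu$. For $x\in\mathbb Z^E$, let $x_\nu\in\mathbb Z^3$ list the entries of $x$ on these edges. Define
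$$\lambda_\Gamma(x)=\bigl(x,\,-x,\,(\beta(x_\nu))_\nu\bigr)\in\mathbb Z^{4r-2},\qquad L_\Gamma=\lambda_\Gamma(\mathbb Z^E).$$
Name the corresponding variables $p_e$, $q_e$ and $t_{\nu,j}$ for $0\le j\le3$.

The lattice $L_\Gamma$ is the integer kernel of the $0/1$ exponent matrix of the monomial map
$$t_{\nu,j}\mapsto s_{\nu,j},\qquad p_e\mapsto z_e\prod_{\nu\in e}s_{\nu,0}s_{\nu,i},\qquad q_e\mapsto z_e\prod_{\nu\in e}s_{\nu,j}s_{\nu,k}.$$
The products run over the nodes of $e$. In each factor, $e$ is the $i$-th edge at $\nu$ and $\{i,j,k\}=\{1,2,3\}$. To check the kernel, note that the variable $z_e$ forces the exponents of $p_e,q_e$ to be $x_e,-x_e$. The variable $s_{\nu,j}$ then forces the exponent of $t_{\nu,j}$ to be $\beta_j(x_\nu)$.

The coordinates of $\lambda_\Gamma(x)$ sum to zero. So $L_\Gamma$ defines a homogeneous toric ideal $I_\Gamma$ of codimension $r$.

We transfer $\sqsubseteq$ and $\preceq$ to $\mathbb Z^E$ through $\lambda_\Gamma$. Since every edge meets a node, each relation holds between $y$ and $x$ exactly when it holds between $y_\nu$ and $x_\nu$ at every node.

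**Proposition 3.** Let $x\in\mathbb Z^E$ and $u=\lambda_\Gamma(x)$.

1. $u\in\operatorname{Gr}$ if and only if $x$ is a sign vector whose support is connected.
2. $u\in\mathcal U$ if and only if $x$ is a sign vector whose support is a path. Every such $u$ is indispensable.

In particular, $I_\Gamma$ is robust but not strongly robust.

*Proof.* **Step 1: Graver elements have the stated form.** Let $x\neq0$. We construct a sign vector $g\sqsubseteq x$ with connected support.

Choose a node $\nu_0$ with $x_{\nu_0}\ne0$. By Lemma 2(a), choose a sign vector $g_{\nu_0}\sqsubseteq x_{\nu_0}$. Visit the other nodes in order of their distance from $\nu_0$. When we reach $\nu$, exactly one of its edges has been assigned a value, namely the edge $e$ leading towards $\nu_0$.

- If $g_e=0$, put $g_\nu=0$.
- If $g_e\ne0$, then $g_e$ is the sign of $x_e$. A conformal decomposition of $x_\nu$ into sign vectors has a summand whose $e$-entry is $g_e$. Take this summand as $g_\nu$.

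The resulting $g$ is as required. If $u\in\operatorname{Gr}$, then $x=g$.

**Step 2: connected supports give Graver elements, and paths give indispensable ones.** Let $x$ be a sign vector with connected support $S$. Suppose $y\preceq x$ and $y\notin\{0,x\}$. By Lemma 1(b), $y$ is the restriction of $x$ to a nonempty proper subset $S'$ of $S$. Since $S$ is connected, some node $\nu$ meets both $S'$ and $S\setminus S'$. Thus $y_\nu\notin\{0,x_\nu\}$.

By Lemma 2(c), $y\not\sqsubseteq x$. This proves $u\in\operatorname{Gr}$ and completes (1). If $S$ is a path, then $x_\nu$ has weight at most two, which contradicts Lemma 2(b). In that case no such $y$ exists, so $u$ is indispensable and lies in $\mathcal U$.

**Step 3: branching supports give no element of $\mathcal U$.** Let $x$ be a sign vector whose support $S$ is connected but is not a path. Then $S$ contains all three edges at some node $\nu$. Replacing $x$ by $-x$ if necessary, assume that the entries of $x_\nu$ have product $1$.

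The node $\nu$ divides $E$ into three branches. Let $y_k$ be the restriction of $x$ to the $k$-th branch. Lemma 2(d) gives $(y_k)_\nu\preceq x_\nu$. At any other node $\mu$ all three edges lie in one branch, so $(y_k)_\mu\in\{0,x_\mu\}$. Hence $y_k\preceq x$.

Put $v_k=\lambda_\Gamma(y_k)$ and $w_k=u-v_k$. Then
$$v_1+v_2+v_3=u,\qquad w_1+w_2+w_3=2u. \tag{1}$$
By Lemma 1(a),
$$X^{v_k^+}\mid X^{u^+},\qquad X^{w_k^-}\mid X^{u^-}. \tag{2}$$
Both divisibilities are proper. Indeed, for each $e\in S$, each term of $f_u$ contains $p_e$ or $q_e$, while both $y_k$ and $x-y_k$ vanish on some edge of $S$.

Fix a term order. Call a nonzero $v\in L_\Gamma$ *positive* if $X^{v^+}>X^{v^-}$, and *negative* otherwise. This defines a total order on $L_\Gamma$ compatible with addition.

- If $u$ is positive, then some $v_k$ is positive by (1). So $X^{v_k^+}$ lies in the initial ideal.
- If $u$ is negative, then some $w_k$ is negative by (1). So $X^{w_k^-}$ lies in the initial ideal.

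In either case, (2) shows that the leading term of $f_u$ is not a minimal generator of the initial ideal. Therefore $\pm f_u$ belongs to no reduced Gröbner basis.

Since $\mathcal U\subseteq\operatorname{Gr}$, the second assertion follows, and $I_\Gamma$ is robust. Sign vectors with support $E$ give elements of $\operatorname{Gr}\setminus\mathcal U$, so $I_\Gamma$ is not strongly robust. ∎

**Proof of Theorem A.** Take $m=1$. Up to sign, the sign vectors supported on paths are $e_i$, $e_i+e_j$ and $e_i-e_j$. They give the nine listed binomials. The remaining Graver elements come from the four vectors $(1,\pm1,\pm1)$.

Proposition 3 gives examples in every odd codimension $r\ge3$. For even $r\ge4$, add to $I_\Gamma$ a binomial $Y_1Y_2-Y_3Y_4$ in new variables. This adds one indispensable element to each of $\mathcal U$ and $\operatorname{Gr}$. Finally, principal toric ideals are strongly robust, and robust toric ideals of codimension two are strongly robust by [KTV1]. ∎

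**Proof of Theorem B.** Let $\Gamma$ have a central node with all leaves at distance $d$ from it. Then $r=3(2^d-1)\ge2^d$. There are $\binom{r+1}{2}\le r^2$ paths. Each has at most $2d$ edges, so it supports at most $2^{2d}\le r^2$ sign vectors. Hence $|\mathcal U|\le r^4$.

For a sign vector $x$, the degree of its binomial is
$$|\operatorname{supp}x|+\tfrac12\sum_\nu\|\beta(x_\nu)\|_1 .$$
By the table, a node contributes $2$ if $x_\nu$ has weight one or two, and $3$ if it has weight three. A path meets at most $2d-1$ nodes, so its binomials have degree at most $2d+2(2d-1)=6d-2$. The sign vectors of full support give $2^{r-1}$ Graver binomials of degree $r+3m=(5r-3)/2$. ∎

**Remark.** Making a bouquet mixed preserves strong robustness, which is why the strongly robust complex of [KTV1] is a simplicial complex. The analogous statement for robustness is false.

To see this, append the coordinate $-\beta_3(x)$ to $\lambda(x)$, and let $u$ be the image of $\mathbf 1$. By the table, the fiber of $u$ has exactly four points, corresponding to $y=0,e_1,e_2,\mathbf 1$. They are affinely independent, so $[u^+,u^-]$ is an edge of their convex hull. A Graver element with this property lies in $\mathcal U$ [St, Chapter 7]. But the monomial corresponding to $e_1$ shares $p_2$ with $X^{u^+}$ and shares $q_1$ with $X^{u^-}$. So $f_u$ is not a minimal generator, and the new ideal is not robust.

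## 5. Proof of Theorem C

Return to an arbitrary $L$, and let $\mathcal H$ be the set of distinct hyperplanes $H_i\subset V$. Call $H\in\mathcal H$ *critical* if there are $v,w\in L$ such that:

- $v$ and $w$ lie strictly on opposite sides of $H$, and of no other member of $\mathcal H$;
- $v+w\in\operatorname{Gr}\cup\{0\}$.

**Lemma 4.** If $I_A$ is strongly robust, the bouquet of every critical hyperplane is mixed.

*Proof.* Suppose the bouquet is non-mixed. Take $v,w$ as above and put $u=v+w$. By Lemma 1(c) we may assume $v^+\le u^+$. If $u=0$, then $-v$ is a nonzero element of $L\cap\mathbb N^n$, which is impossible. Otherwise $u$ is a Graver element that is not indispensable, since $v\notin\{0,u\}$. This contradicts strong robustness. ∎

The next statement needs no robustness hypothesis. Its proof tests concavity one wall at a time, as is customary for support functions in toric geometry.

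**Proposition 5.** The intersection in $V$ of all critical hyperplanes is $\{0\}$.

*Proof.* For $x\in V$ define
$$\varphi(x)=\max\Bigl\{\sum_{g\in\operatorname{Gr}}c_g\ :\ c_g\in\mathbb R_{\ge0},\ \ x=\sum_{g\in\operatorname{Gr}}c_g\,g\ \text{ is a conformal sum}\Bigr\}.$$
Here $\operatorname{Gr}$ includes both signs of each vector.

**Step 1: $\varphi$ is concave on each chamber.** Let $C$ be a closed chamber of $\mathcal H$. Any sum of vectors of $C$ is conformal. Conversely, the summands of a conformal decomposition in $V$ of a vector of $C$ lie in $C$. It follows that the rational cone $C$ is generated by $\operatorname{Gr}\cap C$, and that for $x\in C$,
$$\varphi(x)=\max\Bigl\{\sum_{g\in\operatorname{Gr}\cap C}c_g\ :\ c_g\ge0,\ \ \sum_{g\in\operatorname{Gr}\cap C}c_g\,g=x\Bigr\}.$$
This linear program is feasible, and its value is at most $\|x\|_1$. By duality, $\varphi|_C$ is a minimum of finitely many linear functions.

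Thus $\varphi$ is concave on each chamber and continuous on $V$. It is also positively homogeneous, and positive away from $0$. For rational $x$, the maximum is attained at rational coefficients.

**Step 2: $\varphi$ is concave across non-critical walls.** Let $C,C'$ be chambers separated only by a non-critical hyperplane $H=H_i$. Their union $D$ is a convex cone, defined by their common sign conditions for the other hyperplanes. We claim that
$$\varphi(x+y)\ge\varphi(x)+\varphi(y)\qquad\text{for all }x,y\in D. \tag{3}$$

By continuity we may take $x,y$ rational. After scaling both by a positive integer, they have optimal decompositions with integer coefficients. Then $x+y$ is a sum of $N=\varphi(x)+\varphi(y)$ nonzero elements of $L\cap D$.

Among all expressions of $x+y$ as a sum of $N$ nonzero elements of $L\cap D$, choose one that minimizes the sum of the absolute values of the $i$-th coordinates of the summands.

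Suppose two summands $v,w$ lie strictly on opposite sides of $H$. No other hyperplane strictly separates them, because both lie in $D$. As $H$ is not critical, $v+w$ is neither zero nor a Graver element. So there is a conformal decomposition $v+w=v'+w'$ with $v',w'\in L$ nonzero. Both $v'$ and $w'$ lie in every chamber containing $v+w$, hence in $D$. Moreover,
$$|v'_i|+|w'_i|=|v_i+w_i|<|v_i|+|w_i|,$$
which contradicts minimality.

Therefore all $N$ summands lie in one of the two chambers. Decomposing them conformally into Graver elements gives $\varphi(x+y)\ge N$. This proves (3), so $\varphi$ is concave on $D$.

**Step 3: conclusion.** Suppose a nonzero $z\in V$ lies in every critical hyperplane. Choose $p\in V$ outside every $H\in\mathcal H$ and outside every subspace $(H\cap H')+\mathbb Rz$ with $H\ne H'$ in $\mathcal H$. This is possible because these are finitely many proper subspaces.

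The line $p+\mathbb Rz$ meets no critical hyperplane, and each of its points lies on at most one member of $\mathcal H$. By Steps 1 and 2, the function
$$f(t)=\varphi(p+tz)$$
is locally concave, hence concave on $\mathbb R$. A nonnegative concave function on $\mathbb R$ is constant. However,
$$\frac{f(t)}{t}=\varphi\Bigl(z+\frac pt\Bigr)\longrightarrow\varphi(z)>0\qquad\text{as }t\to+\infty .$$
This is a contradiction. ∎

**Proof of Theorem C.** A linear relation among the columns outside the mixed bouquets is a vector of $V$ that vanishes on all mixed bouquets. By Lemma 4 it lies in every critical hyperplane, so it is zero by Proposition 5.

Thus the hyperplanes of the mixed bouquets intersect in $\{0\}$. Since $\dim V=r$, there are at least $r$ of them. Each mixed bouquet has at least two elements, so $n\ge2r$. ∎

Both bounds are attained by the ideal $(X_1-X_2,\ \dots,\ X_{2r-1}-X_{2r})$.

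Proposition 5 gives a little more. Let $T$ be a *simple* matrix, meaning that all its bouquets are singletons, with $\ker_{\mathbb Z}T\cap\mathbb N^s=\{0\}$. Its strongly robust complex $\Delta_T$ consists of the sets $\omega\subseteq[s]$ for which the lattice
$$\{(u,(-u_j)_{j\notin\omega}):u\in\ker_{\mathbb Z}T\}$$
defines a strongly robust ideal [KTV1, Theorem 3.7]. Sullivant's question asks whether each face has at most $\operatorname{rank}T$ elements. In fact, this bound holds for the whole vertex set.

**Corollary 6.** The columns of $T$ indexed by the vertices of $\Delta_T$ are linearly independent. In particular, $\Delta_T$ has at most $\operatorname{rank}T$ vertices.

*Proof.* Appending negatives of coordinates changes neither the hyperplane arrangement nor the Graver basis, so it preserves criticality. If a non-free index $i$ is a vertex, Lemma 4 applied to the lattice for $\omega=\{i\}$ shows that $H_i$ is not critical. A kernel vector supported on the vertices therefore lies in every critical hyperplane. It is zero by Proposition 5. ∎

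The case $\operatorname{rank}T=1$ is [KTV2, Theorem 4.5]. I do not know whether Theorem C holds for ideals that are only robust.

## References

[B+] A. Boocher, B. C. Brown, T. Duff, L. Lyman, T. Murayama, A. Nesky, K. Schaefer, *Robust graph ideals*, Ann. Comb. 19 (2015). arXiv:1309.7630.

[BR] A. Boocher, E. Robeva, *Robust toric ideals*, J. Symbolic Comput. 68 (2015). arXiv:1304.0603.

[KTV1] D. Kosta, A. Thoma, M. Vladoiu, *On the strongly robust property of toric ideals*, J. Algebra 616 (2023). arXiv:2206.03121.

[KTV2] D. Kosta, A. Thoma, M. Vladoiu, *The strongly robust simplicial complex of monomial curves*. arXiv:2305.11743.

[KTV3] D. Kosta, A. Thoma, M. Vladoiu, *On the dimension of the strongly robust complex for configurations in general position*. arXiv:2510.04730.

[NR] R. Nanduri, T. K. Roy, *On robust toric ideals of weighted oriented graphs*. arXiv:2504.15200.

[PTV] S. Petrović, A. Thoma, M. Vladoiu, *Bouquet algebra of toric ideals*, J. Algebra 512 (2018).

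[St] B. Sturmfels, *Gröbner Bases and Convex Polytopes*, University Lecture Series 8, Amer. Math. Soc., 1996.

[Su] S. Sullivant, *Strongly robust toric ideals in codimension 2*, J. Algebr. Stat. 10 (2019), 128–136.

[T] C. Tatakis, *Generalized robust toric ideals*. arXiv:1503.00367.

[TT1] C. Tatakis, A. Thoma, *On the universal Gröbner bases of toric ideals of graphs*, J. Combin. Theory Ser. A 118 (2011).

[TT2] C. Tatakis, A. Thoma, *On the relative size of toric bases*. arXiv:1909.05144.
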